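# Nonlinear absolute instability of oblique dark solitons in photorefractive media

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of oblique dark solitons in a tilted light beam propagating through a self-defocusing photorefractive medium is studied beyond the linear approximation. Such solitons are regarded as effectively stable at large Mach numbers $M$, because the "flow" of light carries growing disturbances away. This is proved for the complete linearized equation and for solitons of all depths when $M^2\ge17+16\gamma$, where $\gamma$ is the saturation parameter. It is then proved that the nonlinear equation has no such threshold. For every $M$, every depth and every $\gamma\ge0$ there are arbitrarily small smooth disturbances, all confined to one small disc, which change the intensity by a fixed amount at a fixed point of the laboratory frame. They act through cross-phase modulation by two fast rays. For these disturbances, of size $\varepsilon\to0$, the required propagation distance is at most $(2+\eta)\Gamma_m^{-1}\ln(1/\varepsilon)$, where $\Gamma_m$ is the maximal growth rate and $\eta>0$ is arbitrary.

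## I. Introduction

A light beam in a self-defocusing medium behaves in many respects as a superfluid, with the propagation distance in the role of time and the tilt of the beam in the role of flow velocity. One consequence is that an obstacle placed in a "supersonic" beam leaves behind it a pair of oblique dark solitons. These solitons were predicted for Bose-Einstein condensates in [1] and observed in a polariton fluid in [2]. Their theory for a photorefractive crystal with an embedded wire was given by Khamis, Gammal, El, Gladush and Kamchatnov [3].

A straight dark soliton is unstable with respect to bending [4], so the persistence of oblique solitons needs an explanation. Kamchatnov and Pitaevskii [5] attributed it to a transition from absolute to convective instability. Above a critical Mach number, a growing packet should leave any fixed region before it becomes large. Their criterion was extended to the photorefractive nonlinearity in [3] and was related to the minimal group velocity of bending waves in [6]. Hoefer and Ilan [7] refined it and found numerically that in the Kerr case the critical Mach number does not exceed about $1.4374$.

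These criteria concern one branch of the spectrum of the linearized equation. Rigorous results on transverse instability, both linear [8] and nonlinear [9–11], measure the disturbance over the whole plane or cylinder, and so do not distinguish absolute from convective growth. To our knowledge, it has not been decided whether a fast flow protects the soliton from all sufficiently small localized disturbances in the nonlinear equation.

In dissipative systems the nonlinearity can change the linear prediction. It can do so at finite amplitude [12], or through resonant coupling of small-amplitude modes, as shown by Faye, Holzer and Scheel [13]. The latter work is the closest in idea to ours. Generation of a slowly varying field by rapidly oscillating packets is also familiar in nonlinear geometric optics [14].

In this paper we show that the protection is exact in the linear approximation and fails in the nonlinear equation at every Mach number. The treatment is entirely analytical. As in the stability analyses of [3,5,7], the soliton is infinitely long and the obstacle which created it is left out.

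## II. Main equations and general picture of the instability

In the non-dimensional variables of [3] the field envelope obeys

$$
i\psi_z+\tfrac12\Delta_\perp\psi-f(|\psi|^2)\psi=0,\qquad f(\rho)=\frac{\rho}{1+\gamma\rho},\qquad\gamma\ge0. \tag{1}
$$

The background intensity is unity. The sound velocity is then $c_s=1/(1+\gamma)$, and $f(1)=c_s$, $f'(1)=c_s^2$.

We direct the $x$ axis across the soliton and the $Y$ axis along it, pointing upstream. The flow velocity is $(c,-\mu)$ with $0\le c<c_s$ and $\mu\ge0$, so that $M^2=(c^2+\mu^2)/c_s^2$. A disturbed soliton is written as

$$
\psi=[\phi(x)+w(x,y,z)]\,e^{i(cx-\mu Y)-i[c_s+(c^2+\mu^2)/2]z},\qquad y=Y+\mu z. \tag{2}
$$

The coordinate $y$ moves with the flow, and a point fixed in the laboratory has constant $Y$.

For $c>0$ the soliton is $\phi=\sqrt\rho\,e^{i\sigma}$, where [3]

$$
\tfrac18\rho'^2=\rho F(\rho)-\tfrac12c^2(1-\rho)^2,\qquad \sigma'=c\Big(\frac1\rho-1\Big),\qquad F(\rho)=\int_1^\rho[f(t)-f(1)]\,dt. \tag{3}
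$$

For $c=0$ the function $\phi$ is real, odd and increasing. The minimal intensity $\rho_m$ is determined by

$$
c^2=2c_s\int_0^1\frac{\tau\rho_m\,d\tau}{1+\gamma(1-\tau)+\gamma\tau\rho_m}. \tag{4}
$$

The right-hand side increases from $0$ to $c_s^2$, so there is one soliton for each $c$. Equation (4) also gives $c^2\le f(\rho_m)$. In the tails, $1-\rho$ decays as $e^{-\nu|x|}$ with $\nu=2\sqrt{c_s^2-c^2}$.

We regard $w$ as a real two-component vector, denote multiplication by $-i$ by the matrix $J$, and write $u\cdot v=\mathrm{Re}(\bar uv)$. Then Eq. (1) becomes

$$
w_z=J\big(L-\tfrac12\partial_y^2\big)w+JN(w), \tag{5}
$$

$$
Lw=-\tfrac12w_{xx}+cJw_x+[f(\rho)-f(1)]w+2f'(\rho)(\phi\cdot w)\phi. \tag{6}
$$

Here $N=\sum_{j\ge2}N_j$ collects the terms of degree two and higher in $w$. Let $\Gamma_m>0$ be the maximal growth rate of the linearized equation. Our results are the following.

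**(A) Linear approximation.** *Let $\mu\ge4\sqrt{c_s}$, which holds for solitons of all depths if $M^2\ge17+16\gamma$. For every disc $D$ there is a constant $C$ with the following property. Any solution of Eq. (5) with $N=0$ and with smooth initial data $w_0$ supported in $D$ satisfies*

$$
|w|\le C\|w_0\|_{H^3}\qquad\text{for all }x,\quad Y\ge0,\quad z\ge0.
$$

**(B) Nonlinear equation.** *For each $\gamma\ge0$ and $0\le c<c_s$ there are $\delta>0$ and $x_0$ such that the following holds. Choose any radius $r_0>0$, any integer $s\ge2$ and any $\eta>0$. Then there is $C_0$ such that, for every $\mu\ge0$, one can find a disc $D$ of radius $r_0$, centered at a distance at most $C_0(1+\mu)$ from the soliton, and a sequence of smooth initial disturbances supported in $D$ whose $H^s$ norms $\varepsilon_n$ tend to zero. The corresponding solutions of Eq. (1) exist up to distances*

$$
T_n\le(2+\eta)\,\Gamma_m^{-1}\ln(1/\varepsilon_n) \tag{7}
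$$

*and satisfy*

$$
\big|\,|\psi|^2-\rho(x_0)\big|\ge\delta\qquad\text{at}\quad x=x_0,\quad Y=0,\quad z=T_n. \tag{8}
$$

*The same is true for every disc of radius $r_0$ centered farther than $C_0(1+\mu)$ from the soliton, if $Y=0$ in Eq. (8) is replaced by suitable upstream points $Y_n\ge0$.*

The disturbances in (B) are patches of fine fringes,

$$
w_0=a\,u_0,\qquad u_0=2\chi(x-d,y)\cos K(y-\alpha x),\qquad K\gg1,\quad\alpha\ll1. \tag{9}
$$

Here $\chi\not\equiv0$ is a fixed smooth real radial function of small support. The patch splits into two rays which move with velocities $\pm K(-\alpha,1)$. Their wave numbers along the soliton lie far outside the unstable band, so in the linear approximation they are harmless.

In second order, however, the rays imprint a phase on the background along a straight line. This line meets the soliton at $y=d/\alpha$. The unstable component of the imprint is exponentially small in $1/\alpha$, so it needs a distance $T\propto1/\alpha$ to grow. Meanwhile the flow displaces it by $\mu T$. It therefore arrives at $Y=0$ if $d\approx\alpha\mu T$, and this value stays bounded as $\alpha\to0$.

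We first collect the spectral properties of the soliton and prove (A). Sections V and VI turn the above picture into a proof of (B).

## III. Spectrum of transverse perturbations

The spectral facts in Secs. III A and III B are essentially known [8,11,15]. We derive them in the form needed below, for all $\gamma$ and $c$.

### A. Negative eigenvalue

The self-adjoint operator $L$ has exactly one negative eigenvalue, which is simple, and no other negative spectrum.

For $c=0$ the operator is diagonal. Its entries annihilate $\phi'$, which has no zeros, and the bounded function $\phi$, which has one. The assertion follows from Sturm's theorem.

For $c>0$ the substitution $w=\phi(\xi+i\theta)$ gives

$$
\langle Lw,w\rangle=\int\Big[\frac\rho2\Big(\theta'+\frac{2c\xi}{\rho}\Big)^2+\frac\rho2\xi'^2+2\Big(\rho^2f'-\frac{c^2}\rho\Big)\xi^2\Big]dx. \tag{10}
$$

The last two terms make up a Sturm-Liouville form. Its zero mode $\xi=\rho'/2\rho$ has one node, so it has exactly one negative direction. Hence (10) has at most one. It does have one: for compactly supported $\xi$, take $\theta'=-2c\xi/\rho$ and bring $\theta$ back to zero over a long interval, which makes the first term arbitrarily small.

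We denote the negative eigenvalue by $-p_c^2/2$ and its normalized eigenfunction by $e$. Since $L\ge-c^2/2+f(\rho_m)-f(1)\ge-c_s$, we have

$$
p_c^2\le2c_s,\qquad\text{and also}\qquad 0\le\rho f'(\rho)\le c_s. \tag{11}
$$

### B. Growth rate

A harmonic $e^{ipy}$ evolves under $S_p(z)=\exp(zJL_p)$, where $L_p=L+p^2/2$. We let this operator act in the complexified space $H=H^1(\mathbb R)$. It is an entire function of $p$, and for real $p$ it conserves the form $\langle L_pw,w\rangle$.

For real $p$ put $\tilde L_p=L_p+\tfrac12p_c^2\langle e,\cdot\rangle e\ge p^2/2$. The group generated by $J\tilde L_p$ grows at most linearly. Indeed, its conserved nonnegative form bounds $\|w_z\|_{H^{-1}}$, and this form together with $\|w\|_{H^{-1}}$ bounds $\|w\|_H$.

The generator $JL_p$ differs from $J\tilde L_p$ by an operator of rank one. A compact perturbation does not change the essential growth bound ([16], Sec. IV.2). Thus, for every $\eta>0$, the spectrum of $JL_p$ in $\mathrm{Re}\,\lambda\ge\eta$ consists of finitely many eigenvalues of finite multiplicity. On the complementary invariant subspace $S_p$ grows no faster than $e^{\eta z}$.

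Solutions in the unstable subspace tend to zero as $z\to-\infty$, so the conserved form vanishes on it. If this subspace contained a nonzero vector orthogonal to $e$, that vector would lie in the kernel of $L_p$, which is impossible. Hence there is at most one unstable eigenvalue, and it is simple and real. For $|p|\ge p_c$ we have $L_p\ge0$, and there is none.

For $0<|p|<p_c$ there is one. The real function $\tfrac12p_c^2\langle e,(\tilde L_p+\lambda J)^{-1}e\rangle$ equals $p_c^2/p^2>1$ at $\lambda=0$ and tends to zero as $\lambda\to+\infty$. At a point where it equals $1$, the vector $(\tilde L_p+\lambda J)^{-1}e$ is an eigenvector of $JL_p$ with eigenvalue $\lambda$.

Let $\Gamma(p)$ be the unstable eigenvalue, with $\Gamma(p)=0$ if there is none. This function is even, and it is analytic where it is positive. A strict bound on $\|S_p(z_0)\|$ at one value of $p$ persists at neighboring values. Therefore $\Gamma$ is continuous, and on compact sets of $p$

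$$
\|S_p(z)\|_{H\to H}\le C_\eta e^{[\Gamma(p)+\eta]z}\qquad(\eta>0,\ z\ge0). \tag{12}
$$

For $|p|\ge p_c+1$ the conserved form is uniformly equivalent to $\|w_x\|^2+p^2\|w\|^2$. Both $S_p(z)$ and its adjoint $J^{-1}S_p(-z)J$ are uniformly bounded in this norm. Duality and interpolation give the first of the estimates

$$
\|S_p(z)\|_{L^2\to L^2}\le C,\qquad\|S_p(z)\|_{H\to H}\le C(1+z)\qquad(|p|\ge p_c+1). \tag{13}
$$

The second follows on differentiating the equation in $x$. Thus (12) holds uniformly for all real $p$.

By analyticity, the maximum $\Gamma_m$ is attained on a finite set $\mathcal P$. Near $\mathcal P$, let $W_p$ be the real unstable eigenfunction and $\Pi_p$ its spectral projector. We have

$$
\Pi_p(Jg)=W_p\int\tilde W_p\cdot g\,dx, \tag{14}
$$

where $\tilde W_p$ is a real eigenfunction of $JL_p$ with eigenvalue $-\Gamma(p)$.

Both eigenfunctions are analytic in $x$ and $p$. They decay as $e^{-\kappa|x|}$ for some $0<\kappa\le\nu$, locally uniformly in complex $p$, because the spectrum of the uniform background is purely imaginary for real $p$. Neither $\phi\cdot W_p$ nor $\phi\cdot\tilde W_p$ vanishes identically. Otherwise the last term of Eq. (6) would drop out, and an anti-Hermitian operator would have a nonzero real eigenvalue.

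We can therefore fix $x_0$ and normalize $W_p$ near $\mathcal P$ by

$$
\phi(x_0)\cdot W_p(x_0)=1. \tag{15}
$$

We also fix a small $\beta\le1/16$ and a smooth even cutoff $0\le\zeta(p)\le1$ equal to unity on

$$
I=\{p:\ \Gamma(p)\ge(1-2\beta)\Gamma_m\}.
$$

Its support lies in a neighborhood of $\mathcal P$ where (15) holds and $\Gamma>7\Gamma_m/8$. If $0\notin\mathcal P$, the support is taken away from $p=0$. The argument leading to (12) gives

$$
\|(1-\zeta\Pi_p)S_p(z)\|_{H\to H}\le Ce^{(1-\beta)\Gamma_mz}. \tag{16}
$$

### C. Estimates along the soliton

We use the norms

$$
\|u\|_X^2=\int\big(\|u\|_H^2+\|u_y\|_H^2\big)dy,\qquad\|u\|_*=\sup_y\|u\|_H+\sup_y\|u_y\|_H.
$$

Both are algebra norms, and both dominate $\sup|u|$. Moreover, $\|uv\|_X\le C\|u\|_*\|v\|_X$. Since $f$ is analytic, the multilinear forms $N_j$ obey the corresponding product estimates with constants $C^j$. In particular, Eq. (5) has a unique solution in $X$ as long as this solution stays small in the sense of these product estimates.

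Let $S(z)$ be the full linear propagator. By (12),

$$
\|S(z)u\|_X\le Ce^{9\Gamma_mz/8}\|u\|_X. \tag{17}
$$

For a compactly supported Fourier multiplier $\mathsf m(p)$ acting along $y$ we have

$$
\|\mathsf m u\|_*\le C\Big(\int\|\mathsf m\|^2dp\int\|\partial_p\mathsf m\|^2dp\Big)^{1/4}\|u\|_*. \tag{18}
$$

To see this, apply the adjoint convolution kernel to a fixed unit vector, and call the result $g(y)$. Then use Carlson's inequality $\|g\|_{L^1}^2\le C\|g\|_{L^2}\|yg\|_{L^2}$ and Plancherel's theorem.

Duhamel's formula and (12) give $\|\partial_pS_p(z)\|\le C|p|z\,e^{17\Gamma_mz/16}$. Applying (18) to $S_p$ with a smooth cutoff, we find

$$
\|S(z)u\|_*\le Cn\,e^{9\Gamma_mz/8}\|u\|_*\quad\text{if the spectrum of $u$ lies in }|p|\le np_c,\ n\ge1. \tag{19}
$$

## IV. Linear evolution upstream from a disturbance

We prove (A) by the usual deformation of the Fourier contour [17], applied here to the whole propagator. The linear solution is

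$$
w=\frac1{2\pi}\int e^{ipy}S_p(z)\hat w_0(p)\,dp,
$$

and $\hat w_0$ is entire. Put $b=\sqrt{c_s}$. We replace the segment $|p|\le5b/2$ by the other three sides of the rectangle of height $b/2$ above it. For $Y\ge0$ we have $|e^{ipy}|\le e^{-\mu z\,\mathrm{Im}\,p}$ on this contour.

Write $p^2/2=s_1+is_2$ and $L=L_d+L_o$, where $L_o=f'(2\phi\phi^T-\rho)$. The operator $L_d$ commutes with $J$. The matrix $L_o$ anticommutes with $J$, and $L_o^2=(\rho f')^2\le b^4$.

*Upper side.* The Hermitian part of $JL_p$ is $JL_o+is_2J$, and its square is $(\rho f')^2+s_2^2$. Since $|s_2|\le5b^2/4$, the $L^2$ growth rate is at most $\sqrt{41}\,b^2/4$. This is less than $2b^2\le\mu b/2$. Passing to the norm of $H$ costs only a factor $1+z$, so this contribution is bounded.

*Vertical sides.* Here (11) gives $s_1-p_c^2/2\ge2b^2$. Hence $\mathcal E=\langle(L+s_1)w,w\rangle$ is equivalent to $\|w\|_H^2$, and $\mathcal E\ge2b^2\|w\|_{L^2}^2$. The operator $L_d+s_1$ is positive and commutes with the Hermitian involution $iJ$. Therefore

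$$
\frac{d\mathcal E}{dz}=2s_2\langle iJ(L_d+s_1)w,w\rangle\le2|s_2|\big(\mathcal E+b^2\|w\|_{L^2}^2\big)\le3|s_2|\,\mathcal E.
$$

The norm thus grows at a rate at most $\tfrac{15}4b\,\mathrm{Im}\,p\le\mu\,\mathrm{Im}\,p$. This contribution is bounded as well.

*Real half-lines.* Conservation of the positive form gives $\|S_p(z)\hat w_0\|_H\le C(1+|p|)\|\hat w_0\|_H$. The integral of this over $p$ is at most $C\|w_0\|_{H^3}$.

These three bounds give the estimate in (A). Finally, $M^2\ge17+16\gamma$ implies $\mu^2>(M^2-1)c_s^2\ge16c_s$. The threshold is not meant to be sharp. It shows that the effect described below is absent from the complete linear problem.

## V. Excitation of the unstable mode by a pair of rays

Let $\chi$ in Eq. (9) be supported in a disc of radius $\min(r_0/2,1/p_c)$. We shall let $K\to\infty$ with $d$ bounded and $1/\alpha$ proportional to $\ln K$. The constants $C$ do not depend on $K$.

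### A. Propagation of the rays

Let $P$ be the projector onto $|p|\ge p_c+1$, and put $u_1=S(z)Pu_0$. The omitted part $(1-P)u_0$ is smaller than any power of $1/K$ in $X$. By (13),

$$
\|u_1\|_{L^2}\le C,\qquad\|u_1\|_X\le CK^2(1+z). \tag{20}
$$

In complex notation the linearized equation reads

$$
u_z=\mathcal Fu-iVu-if'(\rho)\phi^2\bar u,\qquad\mathcal F=-c\partial_x+\tfrac i2\Delta_\perp-ic_s^2.
$$

Here $V=f(\rho)-f(1)+\rho f'(\rho)-c_s^2=O(e^{-\nu|x|})$. The solution of $u_z=\mathcal Fu$ with initial data $u_0$ is $u^f=u_++u_-$, where

$$
u_\pm=A(x-d\pm K\alpha z,\ y\mp Kz,\ z)\,e^{\pm iK(y-\alpha x+c\alpha z)-ik^2z/2}. \tag{21}
$$

We have put $k^2=K^2(1+\alpha^2)$ and $A=e^{z\mathcal F}\chi$. The Sobolev norms of $A$ are constant, and its norms with weight $(1+|x|+|y|)^n$ are $O((1+z)^n)$. Consequently

$$
\|e^{-\kappa|x|}u^f\|_{L^2}\le C\frac{(1+z)^2}{(1+K\alpha z)^2}. \tag{22}
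$$

The term with $\bar u$ is nonresonant, since $(\partial_z-\mathcal F)\bar u^f=ik^2\bar u^f+O(K)$ in $L^2$. The function $u^f-k^{-2}f'\phi^2\bar u^f$ therefore solves the linearized equation up to the residual $iVu^f+O(1/K)$. Its part with $|p|<p_c+1$ is smaller than any power of $1/K$, uniformly in $z$. Applying (13) and (22) to the remaining part, we obtain

$$
\|u_1-u^f\|_{L^2}\le C\frac{1+z}{K\alpha}. \tag{23}
$$

### B. Amplitude of the unstable mode

The second-order response is

$$
u_2=\int_0^zS(z-z')JN_2(u_1(z'))\,dz'. \tag{24}
$$

By (14), its unstable component has the Fourier transform $W_pe^{\Gamma(p)z}B(p)+O(1)$ on the support of $\zeta$, where

$$
B(p)=\int_0^\infty dz\,e^{-\Gamma(p)z}\iint e^{-ipy}\,\tilde W_p\cdot N_2(u_1)\,dx\,dy. \tag{25}
$$

The term $O(1)$ comes from the integral over $(z,\infty)$ and is bounded by means of (20).

Expansion of the nonlinearity gives

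$$
\tilde W_p\cdot N_2(u)=\Phi_p|u|^2+\mathrm{Re}(\Theta_pu^2),\qquad
\Phi_p=(2f'+\rho f'')\,\phi\cdot\tilde W_p=\frac{2\,\phi\cdot\tilde W_p}{(1+\gamma\rho)^3}. \tag{26}
$$

The functions $\Phi_p(x)$ and $\Theta_p(x)$ are $O(e^{-\kappa|x|})$, and $\Phi_p\not\equiv0$.

By (22) and (23), replacing $u_1$ by $u^f$ in Eq. (25) causes an error $O((K\alpha)^{-2})$. The resulting terms are of three kinds.

1. The products $u_\pm^2$, $u_+\bar u_-$ and their conjugates contain $e^{\pm2iKy}$. Integration over $y$ makes them smaller than any power of $1/K$.
2. The product $u_+u_-$ and its conjugate contain $e^{\mp ik^2z}$, while each $z$ derivative of the envelopes costs a factor $K$. Two integrations by parts in $z$ show that they contribute $O(K^{-2})$.
3. In the terms $|u_\pm|^2$ we replace $e^{-\Gamma z}|A|^2$ by $\chi^2$. The difference is at most $Cz(1+|x|+|y|)^{-5}$ in the coordinates of the envelope. The error is therefore at most $C\int_0^\infty z(1+K\alpha z)^{-3}dz=O((K\alpha)^{-2})$.

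With $\tau=\pm Kz$, the two rays now combine into one complete line:

$$
\frac1K\int_{-\infty}^\infty d\tau\iint e^{-ipy}\Phi_p(x)\,\chi^2(x-d+\alpha\tau,\,y-\tau)\,dx\,dy.
$$

We take the arguments of $\chi$ as integration variables in place of $\tau$ and $y$. This gives

$$
B(p)=\frac{e^{-ipd/\alpha}}{K\alpha}\,\Xi(p,p/\alpha)+O\big((K\alpha)^{-2}\big), \tag{27}
$$

$$
\Xi(p,q)=\int\Phi_p(x)e^{iqx}dx\ \iint\chi^2(x,y)e^{-i(qx+py)}dx\,dy. \tag{28}
$$

The distance $d$ enters the main term only as a shift along the soliton. This is the reason for using two opposite rays. A single ray would leave an additional, much stronger disturbance near its starting point.

### C. Height and position of the unstable packet

Fix a large constant $\Lambda\ge6/\beta$ and define $T$ by

$$
e^{\Gamma_mT}=K^\Lambda. \tag{29}
$$

The shape of the packet at $z=T$ is described by the real function

$$
Q(y)=\frac1{2\pi}\int\zeta(p)\,\Xi(p,p/\alpha)\,e^{\Gamma(p)T+ipy}dp. \tag{30}
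$$

Let $m=|Q(y_0)|$ be its maximal modulus. We shall find a sequence of pairs $(K,\alpha)$, with $K\to\infty$, along which

$$
\alpha T=\mathrm{const},\qquad m\ge K^{\Lambda-1/4},\qquad|y_0|\le CT. \tag{31}
$$

None of these quantities depends on $a$, $d$ or $\mu$.

**The case $0\in\mathcal P$.** We take $\alpha=1/T$ and substitute $p=\alpha q$ in Eq. (30). We have $\Gamma(p)=\Gamma_m-O(p^2)$ near zero and $|\Xi|\le C/(1+q^2)$. Dominated convergence gives, uniformly in $y$,

$$
Q(y)=\alpha K^\Lambda\Big[\frac1{2\pi}\int\Xi(0,q)e^{iq\alpha y}dq+o(1)\Big].
$$

The integral is a nonzero function of $\alpha y$ which vanishes at infinity, and (31) follows.

**The case $0\notin\mathcal P$.** This case includes all solitons which are stable in one dimension. Let $p_m>0$ belong to $\mathcal P$. We must show that $\Xi(p_m,q)$ does not decay too fast at large $q$.

For large $x$, integration of Eq. (3) gives $e^{-\nu x}=\mathrm{const}\cdot(1-\rho)e^{h_0(\rho)}$, with $h_0$ analytic near $\rho=1$. Hence $\rho$, $\sigma$ and the components of $\phi$ are convergent power series in $e^{-\nu x}$. The same holds on the left with $e^{\nu x}$. In the half-planes $\pm\mathrm{Re}\,x\ge x_1$, the differential equation for $\tilde W_p$ thus has bounded analytic coefficients of period $2\pi i/\nu$.

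Let $\mathcal T$ be the shift $x\to x+2\pi i/\nu$. It acts on the four-dimensional space of solutions in the right half-plane. Let $R$ be its characteristic polynomial for $p=p_m$. Then $R(\mathcal T)\tilde W_{p_m}=0$, and by periodicity of the other factors in (26), $R(\mathcal T)\Phi_{p_m}=0$.

Now $\Xi(p_m,q)=\int\Psi(x)e^{iqx}dx$, where

$$
\Psi=\Phi_{p_m}*h,\qquad h(x)=\int\chi^2(x,y)\cos(p_my)\,dy.
$$

The function $h$ has compact support. It is nonzero because $|p_my|<1$ on the support of $\chi$. Therefore $\Psi\not\equiv0$, and $R(\mathcal T)\Psi=0$ for large real $x$.

Put $b_0=1+8\pi/\nu$, and suppose that $|\Xi(p_m,q)|\le Ce^{-b_0|q|}$ for all real $q$. Then $\Psi$ is analytic in the strip $|\mathrm{Im}\,x|<b_0$, and the identity $R(\mathcal T)\Psi=0$ extends to all real $x$. Its Fourier transform is

$$
R(e^{2\pi q/\nu})\,\Xi(p_m,q)=0.
$$

This forces $\Psi\equiv0$, a contradiction. Since $|\Xi|$ is even in $q$, there is a sequence $q_n\to+\infty$ with

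$$
|\Xi(p_m,q_n)|\ge e^{-b_0q_n}. \tag{32}
$$

We choose $\alpha=p_m/q_n$ and $K=e^{10b_0q_n}$. Then $\alpha T$ is constant, and $|\Xi(p_m,p_m/\alpha)|\ge K^{-1/10}$.

Two integrations by parts in Eq. (30) give $|Q(y)|\le CK^\Lambda T^2/y^2$. Evaluating the Fourier transform of $Q$ at $p_m$, we get

$$
K^{\Lambda-1/10}\le\int|Q|\,dy\le\int\min\big(m,\,CK^\Lambda T^2/y^2\big)dy\le CT(mK^\Lambda)^{1/2}.
$$

Since $T\propto\ln K$, this proves $m\ge K^{\Lambda-1/4}$ for large $K$.

It remains to locate the maximum. Gronwall's inequality along vertical lines gives

$$
|\Phi_p(x)|\le Ce^{-\kappa|\mathrm{Re}\,x|+C_1|\mathrm{Im}\,x|}
$$

in both half-planes, for complex $p$ near $I$. For real $q>C_1$ we may therefore turn the tails of the first integral in Eq. (28) into the vertical half-lines from $\pm x_1$ to $\pm x_1+i\infty$. This representation is analytic in $\mathrm{Re}\,q>C_1+1$ and is bounded there by $Ce^{x_1|\mathrm{Im}\,q|}$.

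It follows that $\Xi(p,p/\alpha)$ continues to a fixed complex neighborhood of the positive part of $I$, where it is bounded by $Ce^{C|\mathrm{Im}\,p|/\alpha}$. The negative part is treated by complex conjugation.

Outside $I$ the integrand of (30) is $O(K^{(1-2\beta)\Lambda})$. The set $I$ is a finite union of intervals. On each of them we deform the contour into three sides of a rectangle of small fixed height $t_0$, upward for $y>0$ and downward for $y<0$. On the new contour the integrand is at most

$$
C\exp\Big\{\Gamma(\mathrm{Re}\,p)\,T-|\mathrm{Im}\,p|\,\big[|y|-C_2(T+1/\alpha)\big]\Big\}.
$$

The vertical sides stand at points where $\Gamma=(1-2\beta)\Gamma_m$. Hence

$$
|Q(y)|\le CK^{\Lambda-1}\qquad\text{for}\quad|y|\ge C_2(T+1/\alpha)+t_0^{-1}\ln K.
$$

This is smaller than $m$, so $|y_0|\le CT$. The proof of (31) is complete.

## VI. Nonlinear stage of the instability

We now fix the amplitude and the position of the patch by

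$$
a^2=\frac{\delta K\alpha}m,\qquad d=\alpha(\mu T-y_0), \tag{33}
$$

where $\delta$ is a small constant. By (31), $a^2\le K^{5/4-\Lambda}$ and $|d|\le C(1+\mu)$. In particular, $d$ is bounded, as was assumed in Sec. V. We also introduce

$$
G(z)=e^{3\Gamma_m(z-T)/4},\qquad0\le z\le T.
$$

### A. Growth of the packet

The main part of $a^2u_2$ is the following solution of the linearized equation:

$$
\mathcal U_1=\frac{a^2}{2\pi K\alpha}\int\zeta(p)\,\Xi(p,p/\alpha)\,W_p(x)\,e^{\Gamma(p)z+ip(y-d/\alpha)}dp. \tag{34}
$$

By (15), at $x=x_0$ and $z=T$ we have $\phi\cdot\mathcal U_1=(\delta/m)\,Q(y-d/\alpha)$. The modulus of this function attains its maximum $\delta$ at $y=\mu T$, that is, at $Y=0$.

The whole function $\mathcal U_1(z)$ is obtained from this scalar function by the multiplier $W_pe^{\Gamma(p)(z-T)}$, smoothly cut off just outside the support of $\zeta$. There $\Gamma>7\Gamma_m/8$, so (18) gives

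$$
\|\mathcal U_1(z)\|_*\le C\delta\,G(z). \tag{35}
$$

Following the scheme of Grenier [18], we construct the nonlinear solution with initial data $\mathcal U_1(0)$ as a series $\mathcal U=\sum_n\mathcal U_n$. We use the norm $\|\cdot\|_*$, because the packet becomes wide as $K$ grows. For $n\ge2$,

$$
\mathcal U_n=\int_0^zS(z-z')J\sum_{j=2}^n\ \sum_{n_1+\dots+n_j=n}N_j(\mathcal U_{n_1},\dots,\mathcal U_{n_j})\,dz'.
$$

The spectrum of $\mathcal U_n$ lies in $|p|\le np_c$. Integration over $z'$ produces the denominator $(\tfrac34n-\tfrac98)\Gamma_m\ge\tfrac3{16}n\Gamma_m$, which cancels the factor $n$ in (19). By induction,

$$
\|\mathcal U_n\|_*\le c_n(\delta G)^n,\qquad c_1=C,\qquad c_n=C\sum_{j=2}^nC^j\sum_{n_1+\dots+n_j=n}c_{n_1}\cdots c_{n_j}.
$$

The generating function $g(t)=\sum c_nt^n$ satisfies $g=Ct+C(Cg)^2/(1-Cg)$. It is analytic near $t=0$ by the implicit function theorem. Thus, for small $\delta$, the series converges and

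$$
\|\mathcal U\|_*\le C\delta G,\qquad\|\mathcal U-\mathcal U_1\|_*\le C\delta^2. \tag{36}
$$

The same induction, with one factor measured in $X$, shows that it converges in $X$ too. The constants in (35) and (36) depend only on the soliton.

### B. Evolution of the complete disturbance

Put $E=a^2u_2-\mathcal U_1$. Equations (16), (20) and (27) give

$$
\|E\|_X\le Ca^2\Big[K^4e^{(1-\beta)\Gamma_mz}+(K\alpha)^{-2}e^{\Gamma_mz}\Big]
\le C\Big[K^{21/4-\beta\Lambda}+K^{-3/4}\alpha^{-2}\Big]G.
$$

Since $\beta\Lambda\ge6$, for large $K$ and $z\le T$ we have

$$
\|E\|_X\le K^{-1/2}G,\qquad\|au_1\|_X\le K^{3-\Lambda/2}. \tag{37}
$$

We write the solution of Eq. (5) with initial data (9) as

$$
w=\mathcal U+au_1+E+v. \tag{38}
$$

Then $v(0)=a(1-P)u_0$, which is smaller than any power of $1/K$. The function $v$ satisfies the linearized equation with the source $J\Sigma$, where

$$
\begin{aligned}
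\Sigma={}&\big[N(w)-N(\mathcal U+au_1)\big]\\
&+\big[N(\mathcal U+au_1)-N(\mathcal U)-N(au_1)\big]+\big[N(au_1)-N_2(au_1)\big].
\end{aligned}
$$

By the product estimates of Sec. III C, the three brackets are bounded in $X$, respectively, by

$$
C\big(\|\mathcal U\|_*+\|au_1\|_X+\|E+v\|_X\big)\|E+v\|_X,\qquad C\|\mathcal U\|_*\|au_1\|_X,\qquad C\|au_1\|_X^3.
$$

Consider the largest interval of $z$ in $[0,T]$ on which $\|v\|_X\le K^{-1/4}G$. On this interval, (36) and (37) give

$$
\|\Sigma\|_X\le C\delta K^{-1/4}G^2+CK^{3-\Lambda/2}G+CK^{9-3\Lambda/2}.
$$

Duhamel's formula, together with (17) and (29), yields

$$
\|v\|_X\le C\delta K^{-1/4}G^2+C\big(K^{3-\Lambda/8}+K^{9-3\Lambda/8}\big)e^{9\Gamma_m(z-T)/8}. \tag{39}
$$

The coefficient of $\delta$ depends only on the soliton, and $\Lambda\ge96$. For a fixed small $\delta$ and all large $K$, the right-hand side is less than $\tfrac12K^{-1/4}G$. Hence the solution exists, and the bound on $v$ holds, up to $z=T$.

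At $x=x_0$, $Y=0$, $z=T$ we now have

$$
|\psi|^2-\rho(x_0)=2\phi\cdot w+|w|^2=\pm2\delta+O(\delta^2)+O(K^{-1/4}).
$$

This proves Eq. (8).

The size of the initial disturbance is $\varepsilon\le CaK^s\le K^{s+1-\Lambda/2}$. Consequently

$$
\Gamma_mT=\Lambda\ln K\le\frac{\Lambda}{\Lambda/2-s-1}\,\ln\frac1\varepsilon,
$$

which gives Eq. (7) when $\Lambda$ is large enough. Along a subsequence the bounded numbers $d$ converge, so all the patches eventually lie in one disc of radius $r_0$.

To prove the last assertion of (B), choose $C_0$ so that $\alpha(\mu T+|y_0|)+1\le C_0(1+\mu)$. Let the patch be centered at a prescribed point $(d,Y_c)$ with $d>C_0(1+\mu)$. All the estimates remain valid, and the maximum of the packet lies at

$$
Y=Y_c+y_0+d/\alpha-\mu T\ge Y_c+1/\alpha.
$$

This is positive for small $\alpha$. For $d<-C_0(1+\mu)$ we reflect the patch in the line $y=Y_c$, which is a symmetry of Eq. (5). The proof of (B) is complete.

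### C. Shape of the deformation and survival distance

If the soliton is stable in one dimension, the change (8) is not a rigid displacement. In this case the spectrum of $Q$ avoids a fixed neighborhood of $p=0$. The average of $Q$ with a suitable fixed Fejér kernel centered at $y_0$ therefore vanishes.

Choose $\ell$ so that three quarters of the weight of this kernel lie within the distance $\ell$ of its center. Then $Q(y)/Q(y_0)\le1/3$ at some point with $|y-y_0|\le\ell$. By (38), the intensity on the line $x=x_0$ varies by at least $\delta$ within the fixed segment $|Y|\le\ell$.

The estimate (7) is optimal up to the factor two. By (12), the linear growth rate in $X$ is at most $\Gamma'=(1+\eta)\Gamma_m$. For any disturbance of $H^2$ norm $\varepsilon$, Duhamel's formula then gives $\|w\|_X\le C\varepsilon e^{\Gamma'z}$ as long as the right-hand side is small. The solution thus remains uniformly close to the soliton for

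$$
z\le(1-\eta)\,\Gamma_m^{-1}\ln(1/\varepsilon),
$$

with or without a flow. Along the sequence $\varepsilon_n$, no Mach number can do more than asymptotically double this guaranteed distance.

## VII. Conclusion

We have examined the stabilization of oblique dark solitons by a flow of light, for all soliton depths and all values of the saturation parameter. The case $\gamma=0$ covers the Gross-Pitaevskii equation. In the complete linearized problem, a flow with $M^2\ge17+16\gamma$ prevents amplification of a localized disturbance at any fixed point and upstream from it. This confirms the picture of [3,5] at large Mach numbers.

In the nonlinear problem the stabilization fails at every Mach number. The same data which stay of order $\varepsilon$ at the observation point in the linear approximation produce there a change of intensity independent of $\varepsilon$. The failure occurs at arbitrarily small amplitude, so convective instability of the linearized equation does not imply local stability of the soliton.

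The result concerns specially prepared disturbances, and it does not say how often they occur in a noisy beam. Their wave numbers grow as a small power of $1/\varepsilon$, so a grid cutoff or the limits of the paraxial approximation eventually exclude them. It therefore does not conflict with the long solitons seen in simulations and experiments. Whether the same effect can be produced from a disc that stays close to the soliton as $M\to\infty$ remains open.
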